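\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\p}{\partial}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathbb{E}}

\title[A short proof of fluctuations for slow boundary exclusion]
{A short proof of the non-equilibrium fluctuations of the symmetric
exclusion process with slow boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Franco, Gon\c calves and Neumann on the
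non-equilibrium density fluctuations of the symmetric simple exclusion process
with reservoirs slowed by a factor $1/n$. The strength of the noise is read off
from Dynkin's formula for the square of the height function and from the
identity $\eta(x)^2=\eta(x)$. No correlation estimate, entropy bound, spectral
gap or equivalence of ensembles is used, and the initial profile need only be
measurable.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

A central limit theorem for a particle system out of equilibrium has two
difficult steps. One must bound the fluctuation field without knowing the law
of the system, and one must identify the noise that drives it. The second step
concerns products of neighbouring occupation variables, which are not functions
of the macroscopic density, and it is usually settled by proving some form of
local equilibrium.

For the symmetric simple exclusion process between two reservoirs, the
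fluctuations were obtained by Landim, Milan\'es and Olla \cite{lmo}. When the
reservoirs are slower than the bulk by the factor $1/n$, the hydrodynamic
equation has Robin boundary conditions \cite{bmns}, and the fluctuations were
found by Franco, Gon\c calves and Neumann \cite{fgn}. They bound the two-point
correlations by means of occupation times of a two-dimensional random walk and a
gradient estimate for the discrete heat equation. To identify the noise they
rely on the results of \cite{bmns}. The correlation method was extended in
\cite{gjmn} to other reservoir speeds, for profiles of class $C^6$, and it is
used for related models in \cite{bgt,cl}.

The closest earlier simplification is due to Da Cunha \cite{dc}, who treats a
model with two conserved quantities containing the present one. He replaces the
correlation estimates by a variance bound that is propagated by the dynamics.
This takes care of the first step. For the second he proves a local equilibrium
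replacement lemma, up to the boundary, from a spectral gap estimate and the
equivalence of ensembles.

In this article we prove the main theorem of \cite{fgn} with both steps reduced
to direct computations with the generator $L_n$. For the first step we propagate
a variance bound, as in \cite{dc}, using the backward test functions of
\cite{lmo,fgn}. The new point is the second step. Let $\xi$ be the configuration
minus the hydrodynamic profile $\rho$, and let
$h(x)=\frac1n\sum_{y\le x}\xi(y)$ be its height function. Then
\[
(\p_t+L_n)\,h(x)^2\;=\;\big(\eta(x)-\eta(x+1)\big)^2-2\,\xi(x)^2+\cdots,
\]
where the omitted terms, averaged against a smooth function, are
$O(\max|h|+1/n)$. The first term on the right is the one that appears in the
quadratic variation. The second involves a single site, so it is \emph{affine}
in $\eta(x)$, and it averages to $2\rho(1-\rho)$. Since $h$ tends to zero, the
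two terms must balance. This identifies the noise in the bulk, and the equation
for $h$ itself identifies it at the boundary.

The idea of recovering nearest-neighbour products from the evolution of a
quadratic functional comes from the work of Jara and Gon\c calves \cite{j,gj} on
equilibrium quadratic fluctuations. In a similar spirit, Bertini and Giacomin
\cite{bg} identify a quadratic variation from the equation for the
exponentiated height function. Our use of complex exponential martingales is
classical, see \cite{hs} and \cite[Chapter 11]{kl}. From the literature we take
only Dynkin's and It\^o's formulas, textbook facts on the heat equation and on
nuclear spaces, and the tightness criteria of Aldous and Mitoma. In particular,
the hydrodynamic limit is proved along the way. The computation above is
one-dimensional and uses that the drift is linear, and we make no claim about
the more general models of \cite{bgt,cl,dc}.

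The article is arranged as follows. Section \ref{s2} states the main result,
Theorem \ref{main}, and two consequences: the Ornstein--Uhlenbeck limit and the
stationary fluctuations. Section \ref{s3} recalls the heat semigroup. Theorem
\ref{main} is proved in Section \ref{s4}, and its consequences in Sections
\ref{s5} and \ref{s6}. Section \ref{s7} contains the proof of tightness, and
Section \ref{s8} the computation with the height function.

\section{Statement of results}\label{s2}

\subsection{The model}
Fix $\alpha,\beta\in[0,1]$. For $n\ge3$ let $\Sigma_n=\{1,\dots,n-1\}$. A
configuration $\eta\in\{0,1\}^{\Sigma_n}$ changes either by a \emph{swap}
$\eta\mapsto\eta^{x,x+1}$, which exchanges the values at $x$ and $x+1$, or by a
\emph{flip} $\eta\mapsto\eta^x$, which replaces $\eta(x)$ by $1-\eta(x)$. Put
$c_a(r)=a+(1-2a)r$, so that $c_a(0)=a$ and $c_a(1)=1-a$. The process
$\{\eta_t\}_{t\ge0}$, already in the diffusive time scale, has generator
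\begin{align*}
L_nF(\eta)\;=\;&n^2\sum_{x=1}^{n-2}\big[F(\eta^{x,x+1})-F(\eta)\big]
+n\,c_\alpha(\eta(1))\big[F(\eta^1)-F(\eta)\big]\\
&+n\,c_\beta(\eta(n-1))\big[F(\eta^{n-1})-F(\eta)\big]\,.
\end{align*}
Swaps thus occur at total rate at most $n^3$, and flips at total rate at most
$2n$. We write $\mu_n$ for the initial law, $\E$ for the expectation and
$\mc F_t$ for the natural filtration. A function $f$ on $[0,1]$ is identified
with $x\mapsto f(\frac xn)$ when needed, and for $v:\Sigma_n\to\bb R$ we set
\[
\<v,f\>_n=\frac1n\sum_{x\in\Sigma_n}v(x)f(\tfrac xn)\,.
\]

\subsection{Hydrodynamic equation}
Given a measurable $\rho_0:[0,1]\to[0,1]$, let $\rho_t(u)$ be the solution, with
initial condition $\rho_0$, of
\begin{equation}\label{heat}
\p_t\rho_t=\p_u^2\rho_t\,,\qquad \p_u\rho_t(0)=\rho_t(0)-\alpha\,,\qquad
\p_u\rho_t(1)=\beta-\rho_t(1)\,.
\end{equation}
The stationary solution is
$\bar\rho(u)=\frac{2\alpha+\beta}3+\frac{\beta-\alpha}3u$. If $T_t$ denotes the
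semigroup of \eqref{heat} with $\alpha=\beta=0$, then
$\rho_t=\bar\rho+T_t(\rho_0-\bar\rho)$.

\subsection{Density fluctuations}
\subsubsection{The space of test functions}
Write $\nabla=\p_u$ and $\Delta=\p_u^2$. Let $\mc S$ consist of the
$f\in C^\infty([0,1])$ such that each of $g=f,\Delta f,\Delta^2f,\dots$ satisfies
\begin{equation}\label{robin}
g'(0)=g(0)\,,\qquad g'(1)=-g(1)\,.
\end{equation}
It carries the norms $\|f\|_k=\max_{j\le k}\sup|\p_u^jf|$, and $\mc S'$ is its
dual. With $\chi(r)=r(1-r)$, define
\[
\<f,g\>_{L^2(\rho_r)}=\int_0^12\chi(\rho_r)fg\,du
+c_\alpha(\rho_r(0))f(0)g(0)+c_\beta(\rho_r(1))f(1)g(1)\,.
\]

\subsubsection{The density fluctuation field}
For $f\in\mc S$ let
\[
\Y^n_t(f)=\sqrt n\,\<\eta_t-\E\eta_t,f\>_n\,.
\]
Fix $T>0$ and let $Q_n$ be the law of $\Y^n$ on the Skorohod space
$\mc D([0,T],\mc S')$.

\subsubsection{Non-equilibrium fluctuations}
We make two assumptions on $\mu_n$.

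\begin{assumption}\label{A}
There is a measurable $\rho_0:[0,1]\to[0,1]$ such that
$\<\eta_0,f\>_n\to\int_0^1\rho_0f\,du$ in probability for every continuous $f$.
\end{assumption}

\begin{assumption}\label{B}
There are $C$ and $k$ such that $\E[\Y^n_0(f)^2]\le C\|f\|_k^2$ for all $n$ and
all $f\in\mc S$.
\end{assumption}

\begin{theorem}[Non-equilibrium fluctuations]\label{main}
Under Assumptions \ref{A} and \ref{B}, the sequence $\{Q_n\}$ is tight. Under
any limit point $Q$ and for every $f\in\mc S$, the path $t\mapsto\Y_t(f)$ is
continuous and
\[
\Y_t(f)=\Y_0(T_tf)+W_t(f)\,,
\]
where $W_t(f)$ is a centred Gaussian variable of variance
$\int_0^t\|\nabla T_{t-r}f\|^2_{L^2(\rho_r)}dr$, and $E_Q[\Y_0(g)W_t(f)]=0$ for
all $g\in\mc S$. More generally, for $0\le s\le t\le T$ the variable
\[
W_{s,t}(f)=\Y_t(f)-\Y_s(T_{t-s}f)
\]
is centred Gaussian of variance $\int_s^t\|\nabla T_{t-r}f\|^2_{L^2(\rho_r)}dr$,
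and is independent of $\{\Y_r:r\le s\}$.
\end{theorem}

This contains \cite[Theorem 2.3]{fgn}. There, besides Assumption \ref{A}, one
supposes that $|\E\eta_0(x)-\rho_0(\frac xn)|\le C_1/n$ and that
$|\mathrm{Cov}(\eta_0(x),\eta_0(y))|\le C_2/n$ for $x\ne y$. We do not need the
first condition. The second gives
$\E[\Y_0^n(f)^2]\le(\frac14+C_2)\|f\|_0^2$, and hence Assumption \ref{B}.

\begin{theorem}[Ornstein--Uhlenbeck limit]\label{ou}
Suppose in addition that $\Y^n_0$ converges, in the sense of finite-dimensional
distributions, to a centred Gaussian field with covariance $\sigma$. Then $Q_n$
converges to the law of the centred Gaussian process such that, for $s\le t$,
\begin{equation}\label{cov}
E_Q[\Y_t(f)\Y_s(g)]=\sigma(T_tf,T_sg)
+\int_0^s\<\nabla T_{t-r}f,\nabla T_{s-r}g\>_{L^2(\rho_r)}dr\,.
\end{equation}
This is the generalized Ornstein--Uhlenbeck process: for $f\in\mc S$,
\[
N_t(f)=\Y_t(f)-\Y_0(f)-\int_0^t\Y_r(\Delta f)\,dr
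\]
is a continuous martingale with quadratic variation
$\int_0^t\|\nabla f\|_{L^2(\rho_r)}^2dr$.
\end{theorem}

For example, Lindeberg's theorem shows that this applies, with
$\sigma(f,g)=\int_0^1\chi(\rho_0)fg\,du$, to product measures with a Lipschitz
profile $\rho_0$.

\subsubsection{Stationary fluctuations}
\begin{theorem}[Stationary fluctuations]\label{stat}
If $\mu_n$ is the invariant measure, then the hypotheses of Theorem \ref{ou}
hold with $\rho_0=\bar\rho$ and
\begin{equation}\label{statcov}
\sigma(f,g)=\int_0^1\chi(\bar\rho)fg\,du
-\Big(\frac{\beta-\alpha}3\Big)^2\int_0^1g\,(-\Delta)^{-1}f\,du\,,
\end{equation}
where $(-\Delta)^{-1}f=\int_0^\infty T_rf\,dr$.
\end{theorem}

\begin{remark}\rm
The corresponding formula in the arXiv version of \cite{fgn} has two further
boundary terms. They come from writing $\alpha-(1-2\alpha)\rho$ for
$c_\alpha(\rho)$, and likewise for $\beta$, in Section 6 there. Formula
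\eqref{statcov} agrees with the exact stationary correlations given in
\cite{gjmn}. The Robin boundary terms are also discussed in \cite{dc}.
\end{remark}

\section{Semigroup results}\label{s3}

By Sturm--Liouville theory \cite{br}, $L^2[0,1]$ has an orthonormal basis of
functions $\Psi_j$ satisfying \eqref{robin} and $\Delta\Psi_j=-\lambda_j\Psi_j$,
with $0<\lambda_1<\lambda_2<\cdots$ and $\lambda_j\sim\pi^2j^2$. Each $\Psi_j$
is a normalized sinusoid, so $\Psi_j\in\mc S$ and $\|\Psi_j\|_k\le C_kj^k$. In
particular, $\mc S$ is dense in $L^2[0,1]$ and in $L^1[0,1]$. The semigroup is
\[
T_tf=\sum_{j\ge1}e^{-\lambda_jt}\Big(\int_0^1f\Psi_j\,du\Big)\Psi_j\,.
\]
It is symmetric in $L^2[0,1]$, and for $t>0$ the series can be differentiated
term by term. Hence $\rho$ is smooth on $(0,\infty)\times[0,1]$. By the maximum
principle, $0\le\rho\le1$.

If $f\in\mc S$, then $2m$ integrations by parts give
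$|\int f\Psi_j|\le\lambda_j^{-m}\|f\|_{2m}$ for every $m$. So $T_tf$ belongs to
$\mc S$ and is smooth on $[0,\infty)\times[0,1]$. Taking $2m\in\{k+2,k+3\}$ we
also get
\begin{equation}\label{decay}
\|T_tf\|_k\le C_k\,e^{-\lambda_1t}\,\|f\|_{k+3}\,.
\end{equation}

\section{Proof of Theorem \ref{main}}\label{s4}

Throughout, a bound $O(\cdot)$ holds for all configurations, with a constant
independent of $n$. We use Dynkin's formula in the following form
\cite[Appendix 1, Lemma 5.1]{kl}. If $F_r(\eta)$ is smooth in $r$, then
\[
F_t(\eta_t)-F_0(\eta_0)-\int_0^t(\p_r+L_n)F_r(\eta_r)\,dr
\]
is a martingale with predictable quadratic variation
$\int_0^t\Gamma_nF_r(\eta_r)\,dr$. Here $\Gamma_nF=L_nF^2-2FL_nF$ is the sum,
over all swaps and flips, of the rate times the squared increment of $F$.

\subsection{Martingale decomposition}
Let $f\in\mc S$ and $d_xf=n[f(\frac{x+1}n)-f(\frac xn)]$. From the definition of
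$L_n$,
\[
L_n\<\eta,f\>_n=\sum_{x=1}^{n-2}d_xf\,\big(\eta(x)-\eta(x+1)\big)
+f(\tfrac1n)\big(\alpha-\eta(1)\big)
+f(\tfrac{n-1}n)\big(\beta-\eta(n-1)\big)\,.
\]
For $1<x<n-1$, the coefficient of $\eta(x)$ is
$d_xf-d_{x-1}f=\frac1n\Delta f(\frac xn)+O(\|f\|_3/n^2)$. The coefficients of
$\eta(1)$ and $\eta(n-1)$ are $d_1f-f(\frac1n)$ and $-d_{n-2}f-f(\frac{n-1}n)$,
and both are $O(\|f\|_2/n)$ by \eqref{robin}. Integration by parts gives
$\alpha f(0)+\beta f(1)=-\int_0^1\bar\rho\,\Delta f\,du$. Therefore
\begin{equation}\label{drift}
L_n\<\eta-\bar\rho,f\>_n=\<\eta-\bar\rho,\Delta f\>_n+O(\|f\|_3/n)\,,
\end{equation}
with an absolute constant.

Put $\X^n_t(f)=\sqrt n\,\<\eta_t-\bar\rho,f\>_n$, so that $\Y^n=\X^n-\E\X^n$.
Call $\phi$ \emph{admissible} if it is smooth on $[0,t]\times[0,1]$ and
$\phi_r\in\mc S$ for each $r$. We only need $\phi_r=f$ and $\phi_r=T_{t-r}f$.
Let $M^n_r(\phi)$ be the Dynkin martingale of $\X^n_r(\phi_r)$. By
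\eqref{drift}, for all $0\le s\le t$,
\begin{equation}\label{dynkin}
\begin{split}
\X^n_t(\phi_t)-\X^n_s(\phi_s)\;=\;&\int_s^t\X^n_r\big((\p_r+\Delta)\phi_r\big)\,dr
+M^n_t(\phi)-M^n_s(\phi)\\
&+O\Big(\frac1{\sqrt n}\int_s^t\|\phi_r\|_3\,dr\Big)\,.
\end{split}
\end{equation}
Subtracting expectations shows that \eqref{dynkin} also holds with $\Y^n$ in
place of $\X^n$. The predictable quadratic variation of $M^n(\phi)$ is the time
integral of
\begin{equation}\label{gamma}
\begin{split}
\Gamma^n_r(\phi)\;=\;&\frac1n\sum_{x=1}^{n-2}(d_x\phi_r)^2
\big(\eta_r(x)-\eta_r(x+1)\big)^2\\
&+\phi_r(\tfrac1n)^2c_\alpha(\eta_r(1))
+\phi_r(\tfrac{n-1}n)^2c_\beta(\eta_r(n-1))\;\le\;3\|\phi_r\|_1^2\,.
\end{split}
\end{equation}

\begin{lemma}\label{mild}
There is an absolute constant $C$ such that, for every initial law, $t\ge0$ and
$f\in\mc S$,
\begin{equation}\label{mildeq}
\E\big[\big(\X^n_t(f)-\X^n_0(T_tf)\big)^2\big]\le C\|f\|_6^2\,.
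\end{equation}
Under Assumption \ref{B}, $\sup_{n,t}\E[\Y^n_t(f)^2]<\infty$.
\end{lemma}

\begin{proof}
Take $\phi_r=T_{t-r}f$ and $s=0$ in \eqref{dynkin}. The first integral vanishes,
and \eqref{gamma} and \eqref{decay} bound the other terms, which gives
\eqref{mildeq}. A variance is at most a second moment, so \eqref{mildeq} holds
for $\Y^n$ too. Finally, $\E[\Y^n_0(T_tf)^2]$ is bounded by Assumption \ref{B}
and \eqref{decay}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{s42}
The following proposition identifies the noise. It is proved in Section
\ref{s8}, using from the present section only Dynkin's formula, \eqref{gamma}
and \eqref{mildeq}.

\begin{proposition}\label{qv}
Under Assumption \ref{A}, for admissible $\phi$ and $0\le s\le t$,
\[
\int_s^t\Gamma^n_r(\phi)\,dr\;\longrightarrow\;
V_{s,t}(\phi):=\int_s^t\|\nabla\phi_r\|^2_{L^2(\rho_r)}dr\qquad\text{in }L^1.
\]
\end{proposition}

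\begin{lemma}\label{gauss}
In the same setting,
$\E\big[e^{i(M^n_t(\phi)-M^n_s(\phi))}\,\big|\,\mc F_s\big]\to
e^{-V_{s,t}(\phi)/2}$ in $L^1$.
\end{lemma}

\begin{proof}
For $r\in[s,t]$ let
\[
Z_r=\exp\Big\{i\big(M^n_r(\phi)-M^n_s(\phi)\big)
+\frac12\int_s^r\Gamma^n_v(\phi)\,dv\Big\}\,,
\]
which is bounded uniformly in $n$ by \eqref{gamma}. By It\^o's formula, $Z$ is a
martingale plus the time integral of
\[
Z_r\sum q\,\big(e^{i\delta}-1-i\delta+\tfrac12\delta^2\big)\,.
\]
The sum is over all swaps and flips, $q$ is the rate and $\delta$ is the
increment of $\X^n_r(\phi_r)$. We have $\delta=O(n^{-3/2})$ for a swap and
$\delta=O(n^{-1/2})$ for a flip. So the sum is
$O(n^3n^{-9/2}+n\,n^{-3/2})=O(n^{-1/2})$, and $\E[Z_t|\mc F_s]=1+O(n^{-1/2})$.
By Proposition \ref{qv},
$Z_t-e^{V_{s,t}(\phi)/2}e^{i(M^n_t(\phi)-M^n_s(\phi))}\to0$ in $L^1$, and the
lemma follows.
\end{proof}

We now prove the theorem. Tightness and the continuity of the limiting paths are
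shown in Section \ref{s7}. Let $Q_n\to Q$ along a subsequence. Fix $f\in\mc S$
and $s\le t$, and take $\phi_r=T_{t-r}f$. By \eqref{dynkin},
\[
\Y^n_t(f)-\Y^n_s(T_{t-s}f)=M^n_t(\phi)-M^n_s(\phi)+O(n^{-1/2})\,.
\]
Let $\Phi=\exp\{i\sum_j\Y_{s_j}(g_j)\}$, with finitely many $s_j\le s$ and
$g_j\in\mc S$. The functionals $\Phi$ and $e^{iW_{s,t}(f)}$ are bounded and
$Q$-almost surely continuous, so Lemma \ref{gauss} gives
\[
E_Q\big[\Phi\,e^{iW_{s,t}(f)}\big]=e^{-V_{s,t}(\phi)/2}\,E_Q[\Phi]\,.
\]
Replacing $f$ by $\theta f$, $\theta\in\bb R$, we conclude that $W_{s,t}(f)$ is
centred Gaussian of variance $V_{s,t}(\phi)$ and is independent of
$\{\Y_r:r\le s\}$. Put $W_t=W_{0,t}$. By Assumption \ref{B} and Fatou's lemma,
$\Y_0(g)$ is square integrable, and independence gives
$E_Q[\Y_0(g)W_t(f)]=0$.\qed

\section{Proof of Theorem \ref{ou}}\label{s5}

Let $Q$ be a limit point and let $0=t_0<t_1<\dots<t_m$. By Theorem \ref{main},
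the fields $\Y_0,W_{t_0,t_1},\dots,W_{t_{m-1},t_m}$ are independent. They are
linear in the test function, so they are centred Gaussian fields, and their laws
do not depend on $Q$. The relations
\[
\Y_{t_j}(f)=\Y_{t_{j-1}}(T_{t_j-t_{j-1}}f)+W_{t_{j-1},t_j}(f)
\]
then show that the finite-dimensional distributions of $Q$ are Gaussian and do
not depend on $Q$. Hence $Q_n$ converges, by Mitoma's theorem as stated in
Section \ref{s7}.

By independence,
\[
E_Q[\Y_t(f)\Y_s(g)]=E_Q[\Y_s(T_{t-s}f)\Y_s(g)]
=\sigma(T_tf,T_sg)+E_Q[W_s(T_{t-s}f)W_s(g)]\,,
\]
and polarization gives \eqref{cov}. Finally, the argument that ends Section
\ref{s42}, applied to $\phi_r=f$, shows that $N_t(f)-N_s(f)$ is centred Gaussian
of variance $\int_s^t\|\nabla f\|^2_{L^2(\rho_r)}dr$ and is independent of
$\{\Y_r:r\le s\}$. This proves the last assertion.\qed

\section{Proof of Theorem \ref{stat}}\label{s6}

Let $t\to\infty$ in \eqref{mildeq} with $n$ fixed. By stationarity and
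\eqref{decay} we get $\E[\X^n_0(f)^2]\le C\|f\|_6^2$. This gives Assumption
\ref{B}. It also gives Assumption \ref{A} with $\rho_0=\bar\rho$, first for
$f\in\mc S$ and then for continuous $f$ by approximation in $L^1[0,1]$. Thus
$\rho_r=\bar\rho$ for all $r$.

Now $\Y^n_0(f)$ has the same law as
$\Y^n_t(f)=\Y^n_0(T_tf)+M^n_t(\phi)+O(n^{-1/2})$, where $\phi_r=T_{t-r}f$. By
Lemma \ref{gauss},
\[
\limsup_{n\to\infty}\Big|\E\big[e^{i\Y^n_0(f)}\big]
-\exp\Big\{-\frac12\int_0^t\|\nabla T_rf\|^2_{L^2(\bar\rho)}dr\Big\}\Big|
\le C\|T_tf\|_6\,.
\]
Letting $t\to\infty$ and using linearity in $f$, we see that $\Y^n_0$ converges
to the centred Gaussian field of variance
$\int_0^\infty\|\nabla T_rf\|^2_{L^2(\bar\rho)}dr$.

To compute this variance, let $g\in\mc S$. Write
$2(g')^2=(g^2)''-2g\Delta g$ and integrate $\chi(\bar\rho)(g^2)''$ by parts
twice. By \eqref{heat}, \eqref{robin} and the identity
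$c_a(r)=2\chi(r)-(1-2r)(r-a)$, the boundary terms are
$-c_\alpha(\bar\rho(0))g(0)^2-c_\beta(\bar\rho(1))g(1)^2$. They cancel those in
the norm, so
\[
\|\nabla g\|^2_{L^2(\bar\rho)}=-2\int_0^1\chi(\bar\rho)\,g\Delta g\,du
-2\Big(\frac{\beta-\alpha}3\Big)^2\int_0^1g^2\,du\,.
\]
Take $g=T_rf$ and integrate over $r>0$. Since $2g\Delta g=\p_r(g^2)$ and
$\int g^2=\int f\,T_{2r}f$, we obtain \eqref{statcov} on the diagonal, which is
enough by polarization.\qed

\section{Tightness}\label{s7}

We use two standard criteria.

\begin{proposition}[Mitoma {\cite[Sections 4 and 5]{m}}]
Let $E$ be a nuclear Fr\'echet space and let $\Y^n$ be processes with paths in
$\mc D([0,T],E')$. Suppose that $\{\Y^n(f)\}_n$ is tight in
$\mc D([0,T],\bb R)$ for each $f\in E$. Then $\{\Y^n\}_n$ is tight and
relatively compact in law. If its finite-dimensional distributions converge,
then it converges in law.
\end{proposition}

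\begin{proposition}[Aldous {\cite[Theorem 1]{a}}]
A sequence of real processes $x^n$ is tight in $\mc D([0,T],\bb R)$ if
$\{x^n_t\}_n$ is tight for each $t$, and
$x^n_{(\tau_n+\delta_n)\wedge T}-x^n_{\tau_n}\to0$ in probability for all
stopping times $\tau_n\le T$ and all constants $\delta_n\downarrow0$.
\end{proposition}

The space $\mc S$ is a closed subspace of the nuclear Fr\'echet space
$C^\infty([0,1])$, so it is nuclear Fr\'echet \cite{t}. It remains to check
Aldous' conditions for $\Y^n(f)$, $f\in\mc S$. The first follows from Lemma
\ref{mild}. For the second, let $\delta\le1$ and $\tau'=(\tau+\delta)\wedge T$.
Formula \eqref{dynkin} for $\Y^n$ holds pathwise for all pairs of times. We
apply it with $\phi_r=f$ between $\tau$ and $\tau'$. The Cauchy--Schwarz
inequality, \eqref{gamma} and Lemma \ref{mild} give
\[
\E\big[\big(\Y^n_{\tau'}(f)-\Y^n_\tau(f)\big)^2\big]
\le3\delta\int_0^T\E\big[\Y^n_r(\Delta f)^2\big]\,dr+C\delta\le C'\delta\,.
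\]
This proves tightness. The jumps of $\Y^n(f)$ are $O(n^{-1/2})$, so its limit
points have continuous paths.

\section{Discrete equations for the height function}\label{s8}

In this section we prove Proposition \ref{qv}. For $r>0$ set
\[
\xi_r(x)=\eta_r(x)-\rho_r(\tfrac xn)\,,\qquad
h_r(x)=\frac1n\sum_{y=1}^x\xi_r(y)\,,\qquad
\|h_r\|=\max_{x\in\Sigma_n}|h_r(x)|\,,
\]
with $h_r(0)=0$. Note that $|\xi_r|\le1$ and $\|h_r\|\le1$.

\subsection{The height function is small}
The next lemma is the hydrodynamic limit.

\begin{lemma}\label{lln}
Under Assumption \ref{A}, $\E\|h_r\|\to0$ for each $r>0$.
\end{lemma}

\begin{proof}
Let $f\in\mc S$. By \eqref{mildeq} and Assumption \ref{A},
$\<\eta_r-\bar\rho,f\>_n$ converges in probability to
$\int(\rho_0-\bar\rho)T_rf=\int(\rho_r-\bar\rho)f$. Since $\rho_r$ is
continuous, $\E|\<\xi_r,f\>_n|\to0$. If $g$ is the indicator of an interval,
then
\[
|\<\xi_r,g-f\>_n|\le\<1,|g-f|\>_n\longrightarrow\int_0^1|g-f|\,du\,.
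\]
As $\mc S$ is dense in $L^1[0,1]$, we get $\E|\<\xi_r,g\>_n|\to0$. To conclude,
note that for every $m$,
\[
\|h_r\|\le\max_{0\le j\le m}\big|\<\xi_r,\mathbf 1_{[0,j/m]}\>_n\big|
+\frac1m+\frac1n\,.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{qv}}
Both integrands in the proposition are bounded, so we may assume $s>0$. Then
$\rho$ is smooth on $[s,t]\times[0,1]$. For two processes depending on $n$,
write $U\approx U'$ if $\E|\int_s^t(U_r-U'_r)\,dr|\to0$. By Lemma \ref{lln} and
dominated convergence, any term that is $O(\|h_r\|+1/n)$ is $\approx0$. From now
on we omit the time index.

Put $G=(\nabla\phi)^2$. By \eqref{robin}, $G=\phi^2$ at $u=0$ and at $u=1$. In
view of \eqref{gamma}, and because $c_\alpha$ and $c_\beta$ are affine, it is
enough to prove that
\begin{gather}
G(0)\,\xi(1)\approx0\,,\qquad G(1)\,\xi(n-1)\approx0\,,\label{bdry}\\
\frac1n\sum_{x=1}^{n-2}G(\tfrac xn)\Big[\big(\eta(x)-\eta(x+1)\big)^2
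-2\chi\big(\rho(\tfrac xn)\big)\Big]\approx0\,.\label{bulk}
\end{gather}

\medskip\noindent\emph{Step 1: three negligible drifts.}
Let $g$ be a smooth function of time, and consider
\[
F^1=g\,h(n-1)\,,\qquad F^2=\frac gn\sum_{x=1}^{n-2}h(x)\,,\qquad
F^3=\frac1n\sum_{x=1}^{n-2}G(\tfrac xn)\,h(x)^2\,.
\]
A swap at $\{x,x+1\}$ changes only $h(x)$, by at most $1/n$, so it changes each
$F^j$ by $O(n^{-2})$. A flip changes every height by at most $1/n$, so it
changes each $F^j$ by $O(n^{-1})$. Hence
$\Gamma_nF^j=O(n^3n^{-4}+n\,n^{-2})=O(1/n)$, and the Dynkin martingale of $F^j$
on $[s,t]$ tends to zero in $L^2$. The values of $F^j$ at times $s$ and $t$ are
$O(\|h\|)$, so they tend to zero in $L^1$. Dynkin's formula therefore gives
\begin{equation}\label{negl}
(\p_r+L_n)F^j\approx0\,,\qquad j=1,2,3\,.
\end{equation}

\medskip\noindent\emph{Step 2: the boundary.}
From the definition of $L_n$,
\[
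L_nh(x)=\alpha-\eta(1)+
\begin{cases}
n\big(\eta(x+1)-\eta(x)\big)\,,&1\le x\le n-2\,,\\
\beta-\eta(n-1)\,,&x=n-1\,.
\end{cases}
\]
The heat equation gives $\p_rh(x)=\p_u\rho(0)-\p_u\rho(\frac xn)+O(1/n)$. Adding
the two and using the boundary conditions in \eqref{heat}, we get
\begin{equation}\label{heq}
(\p_r+L_n)h(x)=-\xi(1)+O(1/n)+
\begin{cases}
n\big(\xi(x+1)-\xi(x)\big)\,,&1\le x\le n-2\,,\\
-\xi(n-1)\,,&x=n-1\,.
\end{cases}
\end{equation}
So \eqref{negl} for $j=1$ and $j=2$ reads
\[
g\,\big(\xi(1)+\xi(n-1)\big)\approx0\,,\qquad
g\,\big(\xi(n-1)-2\xi(1)\big)\approx0\,.
\]
It follows that $g\,\xi(1)\approx0$ and $g\,\xi(n-1)\approx0$. Since $g$ is
arbitrary, \eqref{bdry} holds.

\medskip\noindent\emph{Step 3: the bulk.}
For $1\le x\le n-2$ we have $\Gamma_nh(x)=(\eta(x)-\eta(x+1))^2+O(1/n)$, the
error being due to the flip at site $1$. By \eqref{heq} and the identity
$L_nF^2=2FL_nF+\Gamma_nF$,
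\[
(\p_r+L_n)h(x)^2=\big(\eta(x)-\eta(x+1)\big)^2
+2n\,h(x)\big(\xi(x+1)-\xi(x)\big)+O(\|h\|+1/n)\,.
\]
Let $K(x)=h(x)\xi(x+1)$. From $\xi(x)=n(h(x)-h(x-1))$ and $\eta(x)^2=\eta(x)$ we
obtain the two exact identities
\begin{align*}
n\,h(x)\big(\xi(x+1)-\xi(x)\big)&=n\big(K(x)-K(x-1)\big)-\xi(x)^2\,,\\
\xi(x)^2&=\chi\big(\rho(\tfrac xn)\big)
+\big(1-2\rho(\tfrac xn)\big)\,n\big(h(x)-h(x-1)\big)\,.
\end{align*}
Substitute them in the previous display, multiply by $\frac1nG(\frac xn)$ and
sum over $x$. Up to $O(\|h\|+1/n)$, which also absorbs the term with $\p_rG$, we
find that $(\p_r+L_n)F^3$ equals the left side of \eqref{bulk} plus
\[
2\sum_{x=1}^{n-2}G(\tfrac xn)\big(K(x)-K(x-1)\big)
-2\sum_{x=1}^{n-2}\big(G(1-2\rho)\big)(\tfrac xn)\,\big(h(x)-h(x-1)\big)\,.
\]
Since $G$ and $G(1-2\rho)$ are smooth and $|K|\le\|h\|$, summation by parts
shows that both sums are $O(\|h\|)$. Now \eqref{negl} for $j=3$ is exactly
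\eqref{bulk}.\qed

\end{document}
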